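\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjGr}{Conjecture $G_r$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short approach to the comparison theorems of Hu and Truong]{A short approach to the comparison theorems of Hu and Truong and to Conjecture $G_r$}
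\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field.
Hu and Truong proved that their Conjecture $G_r$ bounds the traces of dynamical correspondences of $X$ by their degrees, and hence implies the generalized Weil's Riemann hypothesis.
Adding the standard conjecture $D$, they obtained the norm comparison conjecture.
We derive both theorems from one estimate for the coefficients of a polynomial, without K\"unneth projectors or specially constructed norms.
With Deligne's theorem as an extra input, the same estimate shows that the trace bounds hold unconditionally and that Conjecture $G_r$ is equivalent to the standard conjecture $C$.
\end{abstract}

\subjclass[2020]{14G17, 37P25, 14C25, 14F20}
\keywords{correspondence, dynamical degree, \'etale cohomology, Weil's Riemann hypothesis, standard conjectures, semisimplicity}

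\maketitle

\section{Introduction}

Throughout, $X$ is a smooth projective variety of dimension $n\ge1$ over an algebraically closed field $\bK$, with an ample divisor $H$.
We write $H^i(X)$ for its $\ell$-adic \'etale cohomology, where $\ell$ is invertible in $\bK$, and $\N^k(X)$ for its cycles of codimension $k$ modulo numerical equivalence.
Absolute values, norms and spectral radii $\rho$ on cohomology are taken through an arbitrary isomorphism $\iota\colon\ol\bQ_\ell\simeq\bC$.

A \emph{correspondence} $f$ of $X$ is an $n$-cycle on $X\times X$ with rational coefficients.
It is \emph{dynamical} if it is effective and each of its components surjects onto both factors.
Its degrees are $d_j(f)\coloneqq f^*H^j\cdot H^{n-j}$ for $0\le j\le n$.
For effective $f$ these are nonnegative, and we treat even and odd cohomology together by setting
\[
w_{2k}(f)\coloneqq d_k(f),\qquad w_{2k+1}(f)\coloneqq\sqrt{d_k(f)\,d_{k+1}(f)}.
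\]

\subsection{Conjectures on dynamical degrees}

A dynamical correspondence $f$ has dynamical iterates $f^{\Diamond m}$, obtained by composing over a dense open set and taking closures.
They are again dynamical, and they define
\[
\chi_i(f)\coloneqq\limsup_{m\to\infty}\big\|(f^{\Diamond m})^*|_{H^i(X)}\big\|^{1/m},\qquad
\lambda_k(f)\coloneqq\lim_{m\to\infty}\big\|(f^{\Diamond m})^*|_{\N^k(X)_\bR}\big\|^{1/m};
\]
see \cite[Theorem~1.1]{Tru20} for the existence of the limit.
An endomorphism $f$ is \emph{polarized} if $f^*H\sim qH$ for some choice of $H$ and an integer $q\ge2$.
Hu and Truong \cite{HT} study the following four statements, which we understand to be made for every $\iota$.

\begin{itemize}
\item \emph{Dynamical degree comparison} (DDC). For dynamical $f$, one has $\chi_{2k}(f)=\lambda_k(f)$ for all $k$.
\item \emph{Generalized Weil's Riemann hypothesis} (GWRH). For polarized $f$, the eigenvalues of $f^*|_{H^i(X)}$ are algebraic, and all their complex conjugates have modulus $q^{i/2}$.
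\item \emph{Generalized semisimplicity} (GSS). For polarized $f$, each $f^*|_{H^i(X)}$ is diagonalizable over $\ol\bQ_\ell$.
\item \emph{Norm comparison} (NC). There is $C>0$ such that, for all dynamical $f$ and all $k$,
\begin{align*}
\big\|f^*|_{H^{2k}(X)}\big\|&\le C\big\|f^*|_{\N^k(X)_\bR}\big\|,\\
\big\|f^*|_{H^{2k+1}(X)}\big\|&\le C\big\|f^*|_{\N^k(X)_\bR}\big\|^{1/2}\big\|f^*|_{\N^{k+1}(X)_\bR}\big\|^{1/2}.
\end{align*}
\end{itemize}

They relate these to two standard conjectures and to a conjecture of their own.
Conjecture $C(X)$ says that the projectors $H^\bullet(X)\to H^i(X)$ are induced by correspondences.
Conjecture $D^n(X\times X)$ says that numerically trivial correspondences are homologically trivial.
Put $\deg(g)\coloneqq g\cdot(\pr_1^*H+\pr_2^*H)^n$ and fix a norm on $\N^n(X\times X)_\bR$.

\begin{conjGr}
For each $r\in\bQ_{>0}$, some correspondence $G_r$ pulls back on every $H^i(X)$ as the scalar $r^i$.
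Moreover, there is $C>0$ with $\|G_r\circ f\|\le C\deg(G_r\circ f)$ for all $r$ and all dynamical $f$.
\end{conjGr}

\begin{remark}
We summarize the closest earlier work.
\begin{enumerate}[(1)]
\item Conjecture $G_r$ is verified in \cite{HT} for abelian varieties and Kummer surfaces.
In \cite{HT-pol} its inequality is deduced from the standard conjectures when $f$ is a polarized endomorphism, and the general case is left as a question.
\item Using Deligne's theorem \cite{Del74}, Xie \cite{Xie} proved DDC for surjective endomorphisms, and hence GWRH.
For finite correspondences he compared the log-concave envelopes of the cohomological and numerical spectral radii.
\item Hu, Truong and Xie \cite{HTX} reproved Xie's result, again from Deligne's theorem.
Over $\ol\bF_p$ and under $D^n(X\times X)$, they also proved DDC up to log-concave envelopes and reduced GSS to the Frobenius endomorphism.
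\end{enumerate}
\end{remark}

\subsection{Main results}

Our purpose is to give a short proof of the main theorem of \cite{HT} and of its companion.

\begin{theorem}[{\cite[Theorem~1.9]{HT}}]\label{thm:trace}
Assume Conjecture $G_r$ for $X$.
\begin{enumerate}[{\em (1)}]
\item There is $C>0$ such that $|\Tr(f^*|_{H^i(X)})|\le C\,w_i(f)$ for all dynamical $f$ and all $0\le i\le 2n$.
\item Let $f$ be a correspondence all of whose powers $f^{\circ m}$, $m\ge1$, are numerically equivalent to dynamical correspondences, and put $\rho_k\coloneqq\rho(f^*|_{\N^k(X)_\bR})$. Then
\[
\rho(f^*|_{H^{2k}(X)})=\rho_k\quad(0\le k\le n),\qquad
\rho(f^*|_{H^{2k+1}(X)})\le\sqrt{\rho_k\,\rho_{k+1}}\quad(0\le k<n).
\]
Furthermore, GWRH holds on $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.11]{HT}}]\label{thm:norm}
The following implications hold.
\begin{enumerate}[{\em (1)}]
\item Conjectures $G_r$ for $X$ and $D^n(X\times X)$ imply NC on $X$.
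\item NC implies DDC.
\item DDC on $X\times X$ implies GWRH on $X$.
\item NC implies GSS.
\end{enumerate}
\end{theorem}

\begin{remark}
We observe that the single intersection number $(G_r\circ f)\cdot\Delta_X$ is a polynomial in $r$ whose coefficients are, up to sign, the traces to be bounded.
Proposition~\ref{prop:key} bounds all coefficients of such a polynomial at once.
Theorem~\ref{thm:norm}(1) is the special case of a monomial.

From \cite{HT} we keep the idea of rescaling the log-concave degree sequence of an irreducible correspondence.
We do not need the K\"unneth projectors, the norm on pullback operators of \cite[Lemma~2.13]{HT}, or the intersection estimate on $X^4$ behind that norm \cite[Lemma~2.15]{HT}.
Nor do we need to embed $\N^n(X\times X)_{\bQ_\ell}$ in cohomology.
The geometric inputs for Theorem~\ref{thm:trace} are the Lefschetz formula, Poincar\'e duality and the Khovanskii--Teissier inequality.
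In contrast with \cite{Xie,HTX}, the proofs of Theorems~\ref{thm:trace} and~\ref{thm:norm} do not use Deligne's theorem.
\end{remark}

If Deligne's theorem is allowed, the same proposition removes the hypothesis of Theorem~\ref{thm:trace}.
It also replaces the case-by-case verification of Conjecture $G_r$.
To our knowledge the next result is new.

\begin{theorem}\label{thm:free}
The following hold for every $X$.
\begin{enumerate}[{\em (1)}]
\item For each correspondence $c$ there is $C>0$ such that $|\Tr((c\circ f)^*|_{H^i(X)})|\le C\,w_i(f)$ for all effective $f$ and all $i$.
\item The conclusions of Theorem~\ref{thm:trace}(2) hold whenever all powers of $f$ are homologically equivalent to effective correspondences.
\item Conjecture $G_r$ for $X$ is equivalent to Conjecture $C(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item Assertion (2) covers dynamical correspondences that are algebraically stable, meaning that $f^{\Diamond m}$ and $f^{\circ m}$ are homologically equivalent for all $m$.
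It also covers effective finite correspondences, whose powers are effective \cite[Lemma~1.7]{MVW06}.
So \cite[Theorems~1.13(1) and 1.14]{HT} extend to all varieties, and the analysis of Kummer surfaces in \cite[Lemma~4.12]{HT} is no longer needed.
\item Assertion (3) answers the question of \cite{HT-pol}.
Since $C(X)$ holds over $\ol\bF_p$ \cite[Theorem~2]{KM74}, over that field $D^n(X\times X)$ alone implies NC, DDC and GSS.
The remaining applications \cite[Theorem~1.13(2),(3)]{HT} come from inserting known cases of Conjecture $D$, which we do not reprove.
\item Composing with positive and negative powers of Frobenius is Xie's idea \cite{Xie}, and \cite{HTX} uses it as a substitute for $G_r$.
What we add is a bound for a single correspondence with a uniform constant, which can therefore be summed over components.
Separating weights by a Vandermonde matrix goes back to Lieberman \cite[Theorem~2A11]{Kle68} and Katz--Messing \cite{KM74}.
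\end{enumerate}
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:proofs} begins with Proposition~\ref{prop:key} and then proves the three theorems in order.
The letter $C$ denotes a constant that may change from line to line. It never depends on $r$, on $m$, or on the correspondence being estimated.

\section{Preliminaries on correspondences}\label{sec:prelim}

\subsection{Pullbacks and degrees}

A correspondence acts by $f^*\beta=\pr_{1,*}(f\cdot\pr_2^*\beta)$, and $(g\circ f)^*=f^*g^*$.
We write $f^\sT$ for the transpose and put
\[
Q_f(r)\coloneqq\sum_{j=0}^n\binom nj d_j(f)\,r^{2j}.
\]
Then $\deg(f)=Q_f(1)$, and $\deg(G_r\circ f)=Q_f(r)$ whenever $G_r$ exists.

The spaces $\N^k(X)_\bR$ are finite-dimensional \cite[Theorem~3.5]{Kle68}.
Let $Z$ and $Z'$ run through cycles giving bases of $\N^k(X)_\bR$ and $\N^{n-k}(X)_\bR$.
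The numbers $g^*Z\cdot Z'=g^*\cl(Z)\cup\cl(Z')$ are linear coordinates of $g^*|_{\N^k(X)_\bR}$, and they are also matrix coefficients of $g^*|_{H^{2k}(X)}$.
Hence, for every correspondence $g$,
\begin{equation}\label{eq:easy}
|d_k(g)|\le C\big\|g^*|_{\N^k(X)_\bR}\big\|,\qquad
\big\|g^*|_{\N^k(X)_\bR}\big\|\le C\big\|g^*|_{H^{2k}(X)}\big\|.
\end{equation}

\subsection{Three standard facts}

The \emph{Lefschetz formula} \cite[Proposition~1.3.6]{Kle68} states that, for correspondences $g$ and $c$,
\begin{equation}\label{eq:Lef}
g\cdot c^\sT=\sum_{i=0}^{2n}(-1)^i\Tr(g^*c^*|_{H^i(X)}).
\end{equation}

The \emph{Khovanskii--Teissier inequality} \cite[\S1.6.A]{Laz04} concerns ample $\bQ$-divisors $A$, $B$ on an irreducible projective variety of dimension $n$, in any characteristic.
It states that the positive numbers $e_j=A^{n-j}\cdot B^j$ are log-concave, that is, $e_j^2\ge e_{j-1}e_{j+1}$.

Finally, let $L$ be an ample divisor on a smooth projective variety.
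Then $L^k$ is in the interior of the nef cone in codimension $k$ \cite[Lemma~3.14]{FL17}.
Equivalently, each cycle $W$ of codimension $k$ has a constant $C_W$ such that
\begin{equation}\label{eq:Bezout}
|W\cdot Z|\le C_W\,(L^k\cdot Z)\quad\text{for all effective $k$-cycles } Z.
\end{equation}
This last fact is not used for Theorem~\ref{thm:trace} or Theorem~\ref{thm:norm}(1),(2).

\section{Proofs of main results}\label{sec:proofs}

\subsection{Two auxiliary results}

\begin{proposition}\label{prop:key}
Let $a_0,\dots,a_{2n}$ be $\bQ$-linear maps from correspondences to $\bC$.
Suppose that
\begin{equation}\label{eq:hyp}
\Big|\sum_{i=0}^{2n}a_i(f)\,r^i\Big|\le C\,Q_f(r)
\end{equation}
for all $r\in\bQ_{>0}$ and all dynamical (resp.\ effective) $f$.
Then $|a_i(f)|\le C\,w_i(f)$ for all $i$ and all such $f$.
\end{proposition}

\begin{proof}
The function $w_i$ is homogeneous and, by Cauchy--Schwarz, superadditive.
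So we may assume that $f$ is an irreducible subvariety.
By continuity, \eqref{eq:hyp} holds for all real $r>0$.

Put $A=\pr_1^*H|_f$ and $B=\pr_2^*H|_f$. These are nef, and $A+B$ is ample.
For rational $\varepsilon>0$, the numbers $e_j=(A+\varepsilon B)^{n-j}\cdot(B+\varepsilon A)^j$ are therefore positive and log-concave, and they decrease to $d_j(f)$ as $\varepsilon\to0$.

Given $i$, choose $0\le k<n$ with $2k\le i\le 2k+2$, and let $s=\sqrt{e_k/e_{k+1}}$.
The log-concave sequence $e_js^{2j}$ takes the same value $M$ at $j=k$ and $j=k+1$, so $M$ is its maximum.
By \eqref{eq:hyp}, the polynomial $\sum_h a_h(f)s^hx^h$ is then bounded by $2^nCM$ for $0<x\le1$.
Its coefficients are fixed linear combinations of its values at $2n+1$ fixed points of this interval. Thus
\[
|a_i(f)|\le CMs^{-i}=C\sqrt{e_{\lfloor i/2\rfloor}\,e_{\lceil i/2\rceil}},
\]
with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$.
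\end{proof}

\begin{lemma}\label{lem:dual}
Let $f$ be polarized, with $\rho(f^*|_{H^i(X)})\le q^{i/2}$ for all $i$.
Then all eigenvalues of $f^*|_{H^i(X)}$ have modulus $q^{i/2}$.
If this holds for every $\iota$, then $f$ satisfies GWRH.
\end{lemma}

\begin{proof}
Since $f$ has degree $q^n$, Poincar\'e duality pairs an eigenvalue $\alpha$ on $H^i(X)$ with the eigenvalue $q^n/\alpha$ on $H^{2n-i}(X)$.
This gives $|\alpha|\ge q^{i/2}$.
For the last claim, note that $\operatorname{Aut}(\bC)$ acts transitively on the transcendental numbers, and on the conjugates of any algebraic number.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}

Any $\bQ$-linear map $\mu\colon\N^n(X\times X)_\bQ\to\bC$ is bounded by a multiple of the norm.
So Conjecture $G_r$ gives
\begin{equation}\label{eq:mu}
|\mu(G_r\circ f)|\le C\,Q_f(r)\quad\text{for all dynamical } f \text{ and all } r\in\bQ_{>0}.
\end{equation}

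(1) Take $\mu(g)=g\cdot\Delta_X$. By \eqref{eq:Lef},
\begin{equation}\label{eq:poly}
\mu(G_r\circ f)=\sum_{i=0}^{2n}(-1)^i\Tr(f^*|_{H^i(X)})\,r^i,
\end{equation}
and Proposition~\ref{prop:key} gives the assertion.

(2) Formula \eqref{eq:poly} is valid for every correspondence, so the traces depend only on numerical classes.
Hence (1) yields
\begin{equation}\label{eq:iter}
|\Tr((f^*)^m|_{H^i(X)})|\le C\,w_i(f^{\circ m})\quad\text{for all } m\ge1.
\end{equation}
Every complex matrix $T$ satisfies $\limsup_m|\Tr T^m|^{1/m}=\rho(T)$, because the poles of $\sum_m\Tr(T^m)z^m$ are the inverses of its nonzero eigenvalues.
Taking $m$-th roots in \eqref{eq:iter} and using the first half of \eqref{eq:easy}, we get both upper bounds.
The second half of \eqref{eq:easy}, applied to $f^{\circ m}$, gives $\rho_k\le\rho(f^*|_{H^{2k}(X)})$.

If $f$ is polarized, choose $H$ accordingly. Then $f$ is surjective and $w_i(f^{\circ m})=q^{mi/2}H^n$.
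So \eqref{eq:iter} gives $\rho(f^*|_{H^i(X)})\le q^{i/2}$ for every $\iota$, and Lemma~\ref{lem:dual} applies.
\qed

\subsection{Proof of Theorem \ref{thm:norm}}

(1) Fix $u\in H^i(X)$ and $v\in H^{2n-i}(X)$.
By $D^n(X\times X)$, the matrix coefficient $\mu(g)=\iota(g^*u\cup v)$ depends only on the numerical class of $g$.
Since $\mu(G_r\circ f)=\mu(f)\,r^i$, inequality \eqref{eq:mu} and Proposition~\ref{prop:key} give $|\mu(f)|\le C\,w_i(f)$.
Letting $u$ and $v$ run through bases, we obtain $\|f^*|_{H^i(X)}\|\le C\,w_i(f)$.
Now NC follows from \eqref{eq:easy}.

(2) By NC and \eqref{eq:easy}, the norms of $(f^{\Diamond m})^*$ on $H^{2k}(X)$ and on $\N^k(X)_\bR$ agree up to a factor independent of $m$. Take $m$-th roots.

For (3) and (4), let $f$ be polarized.
For a cycle $W$ of codimension $k$ and a subvariety $Z$ of dimension $k$, the projection formula and \eqref{eq:Bezout} give
\[
|(f^m)^*W\cdot Z|=|W\cdot f^m_*Z|\le C_W\,(H^k\cdot f^m_*Z)=C_W\,q^{mk}(H^k\cdot Z).
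\]
Therefore
\begin{equation}\label{eq:pol}
\big\|(f^m)^*|_{\N^k(X)_\bR}\big\|\le Cq^{mk}.
\end{equation}

(3) We use Dinh's product trick \cite[Proposition~5.8]{Dinh05}.
The map $f\times f$ is polarized with the same $q$, so the K\"unneth formula, DDC and \eqref{eq:pol} on $X\times X$ give
\[
\rho(f^*|_{H^i(X)})^2\le\chi_{2i}(f\times f)=\lambda_i(f\times f)\le q^i.
\]
Apply Lemma~\ref{lem:dual}.

(4) By NC and \eqref{eq:pol}, the powers of $q^{-i/2}f^*|_{H^i(X)}$ are bounded for each $i$.
By Lemma~\ref{lem:dual}, the eigenvalues of this operator have modulus $1$.
A Jordan block of size at least two would then have unbounded powers.
\qed

\subsection{Proof of Theorem \ref{thm:free}}

(1) \emph{Step 1: reduction to $\bK=\ol\bF_p$.}
Choose a finitely generated subring $R\subset\bK$ containing $1/\ell$, and a smooth projective model $\mathcal X$ of $X$ over $S=\Spec R$ with geometrically connected fibres.
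We may assume that $H$ extends to a relatively ample class and that the components of $c$ extend to flat families.
Fix a point $s\in S(\ol\bF_p)$ for some prime $p$.
The fibres $X_s$, $H_s$, $c_s$ are chosen before $f$.
So it suffices to attach to each $n$-dimensional subvariety $f\subset X\times X$ an effective correspondence $f_s$ of $X_s$ with the same degrees, such that $c\circ f$ and $c_s\circ f_s$ have the same traces.

Let $T$ be the closure of the point defined by $f$ in the Hilbert scheme of $\mathcal X\times_S\mathcal X$ over $S$.
It is irreducible, and $T\to S$ is proper and dominant, so $s$ lifts to a point $t\in T(\ol\bF_p)$.
Let $f_s$ be the $n$-cycle of the fibre of the universal family at $t$.
The cycle class of a flat family commutes with base change \cite[Cycle, \S2.3]{SGA}.
By smooth and proper base change, the universal family and $c$ thus induce endomorphisms of the lisse sheaves on $T$ formed by the groups $H^i$ of the fibres.
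As $T$ is connected, the traces of their composite are constant, and so are the degrees.

\emph{Step 2: the case $\bK=\ol\bF_p$.}
Let $X$, $H$ and $c$ be defined over $\bF_q$, let $F$ be the $q$-Frobenius endomorphism, and put $\Phi=F^*$.
The map $F$ is finite and flat, $F^*H\sim qH$, and $F_*=q^n\Phi^{-1}$.
Deligne's theorem \cite[Th\'eor\`eme~1.6]{Del74} says that the eigenvalues of $\Phi$ on $H^i(X)$ have modulus $q^{i/2}$.

Let $f$ be effective.
Replacing $f$ by a Galois conjugate over $\bF_q$ changes neither its degrees nor the traces of $c\circ f$.
Averaging over the conjugates, we may assume that $f$ is defined over $\bF_q$.
Then $f^*$ and $c^*$ commute with $\Phi$.
For $m\in\bZ$, define the effective correspondence
\[
f_m\coloneqq(\id\times F^m)_*f\quad(m\ge0),\qquad f_m\coloneqq q^{nm}(\id\times F^{-m})^*f\quad(m<0).
\]
By the projection formula, $f_m^*=f^*\Phi^m$, and hence $\deg(f_m)=Q_f(q^{m/2})$.

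Let $\alpha$ run through the $N$ distinct eigenvalues of $\Phi$ on $H^\bullet(X)$.
Each occurs in a single degree $i(\alpha)$.
Let $t_\alpha$ be the trace of $f^*c^*$ on the generalized $\alpha$-eigenspace.
On that space $f^*c^*(\Phi^m-\alpha^m)$ is nilpotent, so $f^*c^*\Phi^m$ has trace $t_\alpha\alpha^m$.
Now \eqref{eq:Lef}, together with \eqref{eq:Bezout} on $X\times X$, gives
\[
\Big|\sum_\alpha(-1)^{i(\alpha)}t_\alpha\alpha^m\Big|=|f_m\cdot c^\sT|\le C\,Q_f(q^{m/2})\quad\text{for all } m\in\bZ.
\]
Apply this with $m,m+1,\dots,m+N-1$, and invert the Vandermonde matrix $(\alpha^h)_{\alpha,\,0\le h<N}$, which depends on neither $f$ nor $m$.
We obtain $|t_\alpha|\,q^{m\,i(\alpha)/2}\le C\,Q_f(q^{m/2})$.
Given $r>0$, choose $m$ with $q^{m/2}\le r<q^{(m+1)/2}$ and sum over $\alpha$:
\[
\sum_{i=0}^{2n}|\Tr(f^*c^*|_{H^i(X)})|\,r^i\le C\,Q_f(r).
\]
Proposition~\ref{prop:key} now proves (1).

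(2) Assertion (1) with $c=\Delta_X$ gives \eqref{eq:iter}.
The rest of the proof of Theorem~\ref{thm:trace}(2) applies unchanged.

(3) If the $G_r$ exist, each projector is a rational combination of $G_1,\dots,G_{2n+1}$ by interpolation, so $C(X)$ holds.
Conversely, if correspondences $\Delta_i$ induce the projectors, put $G_r=\sum_ir^i\Delta_i$.
For effective $f$ we have $r^iw_i(f)\le Q_f(r)$, by the inequality of arithmetic and geometric means.
So \eqref{eq:Lef} and (1) give, for each fixed $c$,
\[
|(G_r\circ f)\cdot c^\sT|\le C\sum_{i=0}^{2n}r^iw_i(f)\le C\,Q_f(r)=C\deg(G_r\circ f).
\]
As $c$ runs through a basis of $\N^n(X\times X)_\bQ$, the maximum of $|g\cdot c^\sT|$ is a norm on $\N^n(X\times X)_\bR$. This proves Conjecture $G_r$.
\qed

\begin{remark}
For an abelian variety, Step~2 works over any $\bK$ with $(F,q)$ replaced by $([2],4)$, because $[2]^*$ is the scalar $2^i$ on $H^i(X)$.
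Neither Step~1, nor averaging, nor Deligne's theorem is then needed.
Multiplication maps play the same role in \cite[Lemma~4.10]{HT}.
\end{remark}

\end{document}
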